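\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\T}{\mathsf T}
\newcommand{\ve}{\mathbf e}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\hn}[1]{\lVert #1\rVert_{\mathrm H}}
\newcommand{\opn}[1]{\lVert #1\rVert_{\mathrm{op}}}
\newcommand{\inp}[1]{\langle #1\rangle}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Optimal Quantum Mean Estimation in Every Norm\\ via the Characteristic Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

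\begin{abstract}
We determine, up to absolute constants, how accurately a quantum algorithm can estimate the mean of a random vector in $\R^d$, in an arbitrary norm, when the number of queries $n$ exceeds a constant multiple of $d+\log(1/\delta)$. At constant confidence, the optimal error is governed by the first Dirichlet eigenvalue of the unit ball. If the covariance has trace at most $\tau$, the optimal error at confidence $1-\delta$ is $\sqrt\tau\log(1/\delta)/n$ in $\ell_\infty$. This removes the factor $\log d$ that was left open by the best previous estimator. In $\ell_2$ the optimal error is $\sqrt\tau(\sqrt d+\log(1/\delta))/n$, where the previous bound was $\sqrt{\tau d}\log(d/\delta)/n$. Here $n$ is the expected number of queries; a strict budget costs at most a factor $\log\log(1/\delta)$ in the confidence term. The estimator needs no prior information about the distribution. It reads off the mean as the slope of the imaginary part of the characteristic function.
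\end{abstract}

\section{Introduction}

Let $X$ be a random vector in a normed space $(\R^d,\norm{\cdot})$, defined on a finite probability space $(\Omega,P)$, with mean $\mu_\star$ and covariance matrix $\varSigma_\star$. A quantum algorithm has access to $X$ through two unitaries that satisfy
\[
U\ket{0}=\sum_{\omega\in\Omega}\sqrt{P(\omega)}\,\ket{\omega}\,,\qquad
O_X\ket{\omega}\ket{0}=\ket{\omega}\ket{X(\omega)}\,.
\]
A \emph{query} is a controlled application of $U$, $O_X$, or an inverse of either. Operations that do not depend on the input are free. This is the standard binary oracle model \cite{CHJ22,KO23,Tan25}, which describes what can be done given the code that samples $X$. We want an estimate $\hat\mu$, obtained from $n$ queries, for which $\norm{\hat\mu-\mu_\star}$ is small with probability at least $1-\delta$.

For $d=1$ the optimal error is of order $\sqrt{\varSigma_\star}\log(1/\delta)/n$ \cite{Ham21,KO23}. In higher dimension, Cornelissen, Hamoudi and Jerbi \cite{CHJ22} proved that the Euclidean error is at least of order $\sqrt{d\tr\varSigma_\star}/n$ when $n\ge d$, and matched this up to several logarithmic factors. The best upper bounds that we know of are due to Tang \cite{Tan25}:
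\begin{equation}\label{eq:tang}
\norm{\hat\mu-\mu_\star}_\infty\lesssim\frac{\sqrt{\tr\varSigma_\star}\,\log(d/\delta)}{n}\,,\qquad
\norm{\hat\mu-\mu_\star}_2\lesssim\frac{\sqrt{d\tr\varSigma_\star}\,\log(d/\delta)}{n}\,.
\end{equation}
The symbols $\lesssim$, $\gtrsim$, $\asymp$ and $O(\cdot)$ hide only absolute constants. Tang leaves open whether $\log(d/\delta)$ can be replaced by $\log(1/\delta)$, and notes that the extra factor comes from the only major known method, multidimensional phase estimation. The classical theory suggests two further questions. Can the dimension and the confidence enter additively, as they do for the estimator of Lugosi and Mendelson \cite{LM19}? And what is the rate in other norms?

We answer these questions using an idea of Bahmani \cite{Bah21}. His classical estimator treats the mean as the slope of $w\mapsto\E\sin\inp{w,X}$, the imaginary part of the characteristic function, over a neighborhood of the origin. We write this function into the phase of a superposition over $w$. If it were exactly linear, the effect would be to translate a wave packet by a multiple of the mean. Because the sine is bounded, the phase can be applied with exponentially small error and no logarithmic overhead. Moreover, the phase is the argument of the characteristic function of a compound Poisson sum. Its nonlinearity therefore displaces the packet no more than such a sum deviates from its mean. This allows us to use a packet supported inside a ball of the given norm, so that no union bound over coordinates is needed.

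\section{The Quantum Estimator and Its Properties}

We write $|\cdot|$ for the Euclidean norm on $\R^d$ and $K$ for the unit ball of $\norm{\cdot}$. The norm of a quantum state, or of a function in $L^2$, is denoted by $\hn{\cdot}$. The Fourier transform is $\hat\psi(w)=(2\pi)^{-d/2}\int e^{\imath\inp{w,x}}\psi(x)\,dx$.

A \emph{window} is a real function $\psi\in H^1(\R^d)$ that vanishes outside $K$ and has $\hn{\psi}=1$. To each window we attach the matrix
\[
A_\psi=\int\nabla\psi\,\nabla\psi^\T\,dx=\int ww^\T|\hat\psi(w)|^2\,dw\,.
\]
For example, if the box $\prod_j[-a_j,a_j]$ lies in $K$, we may take
\begin{equation}\label{eq:box}
\psi(x)=\prod_{j=1}^d a_j^{-1/2}\cos\Big(\frac{\pi x_j}{2a_j}\Big)\one_{\{|x_j|\le a_j\}}\,,\qquad
A_\psi=\mathrm{diag}\Big(\frac{\pi^2}{4a_j^2}\Big)\,.
\end{equation}
A line $t\mapsto x+tv$ stays in $K$ for an interval of length at most $2/\norm{v}$. Wirtinger's inequality along such lines shows that every window obeys
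\begin{equation}\label{eq:wirtinger}
v^\T A_\psi v\ge\frac{\pi^2}{4}\norm{v}^2\qquad\text{for all }v\in\R^d\,.
\end{equation}

Fix a window $\psi$ and a symmetric matrix $D$ such that $\norm{x}^2\le x^\T Dx$ for all $x$. By \eqref{eq:wirtinger}, the choice $D=A_\psi$ is always allowed. Given integers $M\ge1$ and $L\ge k\ge2$, put
\begin{equation}\label{eq:B}
B=A_\psi+L^2D\,,\qquad |x|_B=\sqrt{x^\T Bx}\,,\qquad\text{so that}\quad\norm{x}\le|x|_B/L\,.
\end{equation}
The estimator has four steps, which are made precise in Section \ref{sec:proofs}.
\begin{enumerate}
\item \emph{Calibration.} Compute a rough center $x_0$, a threshold $T$ and a scale $s\ge T/M$. If $T=0$, return $x_0$. Otherwise define
\[
W=\frac{X-x_0}{24Ms}\,\one_{\{|X-x_0|_B\le T\}}\,,\qquad\varphi(w)=\E e^{\imath\inp{w,W}}\,.
\]
\item \emph{Screening.} Prepare a register in the state $\hat\psi$, and test whether $\re\varphi(w)$ is close to $1$. If the test fails, start again with a fresh copy.
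\item \emph{Phase.} Multiply the state by $\exp\big(\imath LM^2\im\varphi(w)\big)$.
\item \emph{Readout.} Invert the Fourier transform, measure the position $x$, and return
\[
\hat\mu=x_0+\frac{24s}{LM}\,x\,.
\]
\end{enumerate}

\begin{thm}\label{thm:upper}
There is an absolute constant $C$ such that the following holds for every norm, every $\psi$ and $D$ as above, and every $\delta\in(0,1/3]$. Let $\ell=\log(1/\delta)$ and $n\ge C\ell$. For a choice of $k,L,M$ that depends only on $n$ and $\delta$, the estimator makes at most $n$ queries in expectation, and with probability at least $1-\delta$,
\begin{equation}\label{eq:main}
\norm{\hat\mu-\mu_\star}\le C\,\frac{\sqrt{\tr(A_\psi\varSigma_\star)}+\ell\sqrt{\tr(D\varSigma_\star)}}{n}\,.
\end{equation}
If $\ell$ is replaced by $\ell\log(e\ell)$, both in the condition on $n$ and in \eqref{eq:main}, the parameters can be chosen so that the estimator never makes more than $n$ queries.
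\end{thm}

The first term of \eqref{eq:main} suggests optimizing the window. For a positive semidefinite matrix $S$, define
\[
\lambda(S)=\inf_\psi\,\tr(A_\psi S)\,,\qquad\sigma(S)=\max_{|u|=1}\norm{S^{1/2}u}\,.
\]
When $S\succ0$, the number $\lambda(S)$ is the first Dirichlet eigenvalue of the operator $-\mathrm{div}(S\nabla)$ on $K$. The next theorem shows that no algorithm can avoid it.

\begin{thm}\label{thm:lower}
Let $S\succ0$, $\delta\in(0,1/3]$ and $n\ge d+\log(1/\delta)$. Suppose that, on every input with $\varSigma_\star\preceq S$, an algorithm makes at most $n$ queries in expectation and achieves $\norm{\hat\mu-\mu_\star}\le\epsilon$ with probability at least $1-\delta$. Then
\[
\epsilon\gtrsim\frac{\sqrt{\lambda(S)}+\sigma(S)\log(1/\delta)}{n}\,.
\]
\end{thm}

Below, the \emph{optimal error} over a class of inputs is the infimum of the $\epsilon$ that can be achieved on the whole class, with probability at least $1-\delta$ and at most $n$ queries in expectation.

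\subsection{The optimal error under a trace bound}

The class considered in \cite{CHJ22,Tan25} is defined by a bound on $\tr\varSigma_\star$. For this class, the two theorems match in every norm and at every confidence level. Let
\[
\varLambda=\inf_\psi\,\opn{A_\psi}^{1/2}\,,\qquad\kappa=\max_{|u|=1}\norm{u}\,.
\]

\begin{cor}\label{cor:trace}
For $\delta\in(0,1/3]$ and $n\ge C(d+\log(1/\delta))$, the optimal error over the inputs with $\tr\varSigma_\star\le\tau$ is
\[
\asymp\ \frac{\sqrt\tau\,\big(\varLambda+\kappa\log(1/\delta)\big)}{n}\,.
\]
For the $\ell_p$ norm with $1\le p\le\infty$, we have $\varLambda\asymp d^{1/p}$ and $\kappa=\max\{1,d^{1/p-1/2}\}$.
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{thm:upper} with $D=\kappa^2I$ and a window that nearly attains $\varLambda$.

For the lower bound, let $\psi_1,\psi_2$ be windows and $t\in[0,1]$. Then $\psi=(t\psi_1^2+(1-t)\psi_2^2)^{1/2}$ is a window, and the Cauchy--Schwarz inequality gives $A_\psi\preceq tA_{\psi_1}+(1-t)A_{\psi_2}$. The set of matrices that dominate some $A_\psi$ is therefore convex. The minimax theorem then yields a matrix $S_0\succeq0$ with $\tr S_0=1$ and $\lambda(S_0)=\varLambda^2$. Let $u$ attain $\kappa$. Theorem \ref{thm:lower} with $S=\frac\tau2(S_0+I/d)$ gives the first term, and with $S=\frac\tau2(uu^\T+I/d)$ it gives the second.

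For $\ell_p$, the window \eqref{eq:box} with $a_j=d^{-1/p}$ shows that $\varLambda\le\frac\pi2d^{1/p}$. Conversely, let $\psi$ be any window and $b=\opn{A_\psi}^{1/2}$. Under the density $\psi^2$, the coordinate $x_j$ has a density bounded by $\int|\psi\,\partial_j\psi|\le b$. Hence $\int|x_j|\psi^2\ge1/(4b)$. Since $\norm{x}_1\le d^{1-1/p}$ on $K$, summing over $j$ gives $b\ge d^{1/p}/4$.
\end{proof}

In particular, the bounds \eqref{eq:tang} improve to the optimal bounds
\begin{equation}\label{eq:new}
\norm{\hat\mu-\mu_\star}_\infty\lesssim\frac{\sqrt{\tr\varSigma_\star}\,\log(1/\delta)}{n}\,,\qquad
\norm{\hat\mu-\mu_\star}_2\lesssim\frac{\sqrt{\tr\varSigma_\star}\,\big(\sqrt d+\log(1/\delta)\big)}{n}\,,
\end{equation}
and the estimator does not need to know $\tr\varSigma_\star$. The first bound does not depend on the dimension. The second gains a factor $\log d$ at constant confidence, and a factor $\sqrt d$ when $\log(1/\delta)\ge\sqrt d$.

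\subsection{The optimal error under a covariance bound}

If the shape of the covariance is known, the window can be adapted to it.

\begin{cor}\label{cor:cov}
Let $S\succ0$, $\delta=1/3$ and $n\ge Cd$. The optimal error over the inputs with $\varSigma_\star\preceq S$ is $\asymp\sqrt{\lambda(S)}/n$. For the Euclidean norm, this is $\asymp\tr(S^{1/2})/n$.
\end{cor}

\begin{proof}
The first claim follows from the two theorems, with $D=A_\psi$ and a window that nearly attains $\lambda(S)$. For the second, assume that $S=\mathrm{diag}(s_j^2)$ with $s_j>0$. The window \eqref{eq:box} with $a_j^2=s_j/\sum_is_i$ gives $\sqrt{\lambda(S)}\le\frac\pi2\sum_js_j$. For any window, integration by parts and $|x|\le1$ give
\[
\frac12\sum_js_j=-\int\sum_j(x_j\psi)(s_j\partial_j\psi)\,dx\le\sqrt{\tr(A_\psi S)}\,.\qedhere
\]
\end{proof}

For this class we do not determine the dependence on $\delta$. In the Euclidean norm, the coefficient of $\log(1/\delta)$ is $\sqrt{\tr S}$ in Theorem \ref{thm:upper} and $\opn{S}^{1/2}$ in Theorem \ref{thm:lower}.

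\subsection{Imposing a strict query budget}

The bounds \eqref{eq:tang} hold with a fixed number of queries, so we record what we obtain under that restriction. By the last part of Theorem \ref{thm:upper}, both corollaries remain valid for constant $\delta$, in every norm.

The $\ell_\infty$ bound in \eqref{eq:new} remains valid for every $\delta$. Indeed, split the budget among $O(\log(1/\delta))$ runs, each with failure probability $1/3$. With probability at least $1-\delta$, more than half of the runs are accurate in all coordinates at once, and then so is their coordinatewise median.

The $\ell_2$ bound becomes $\sqrt{\tr\varSigma_\star}\,(\sqrt d+\ell\log(e\ell))/n$, which is still optimal whenever $\ell\log(e\ell)\lesssim\sqrt d$. We do not know whether the factor $\log(e\ell)$ is necessary for smaller $\delta$.

\subsection{Computational considerations}

Our results concern the number of queries. We make no claim about the number of other gates; for a general norm, even preparing a good window may be hard. The continuous register is only a convenience. Every gate controlled by $w$ is Lipschitz in $w$ with a known constant, because $|W|_B\le1$. A fine enough finite grid therefore reproduces the estimator to any accuracy, with the same queries.

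\subsection{Related work}

Quantum mean estimation begins with amplitude estimation \cite{BHMT02}. For a scalar with finite variance, Hamoudi \cite{Ham21} proved the lower bound and a nearly matching upper bound. Kothari and O'Donnell \cite{KO23} removed the remaining logarithms by combining Grover's reflection with phases given by an arctangent of $X$.

The works closest to ours are \cite{CHJ22,Tan25}. Both encode a directional mean in a phase and decode it by a Fourier transform, following Jordan's gradient algorithm \cite{Jor05}. We keep this architecture, and also their truncation at a quantile. They control the error one coordinate at a time, which produces the factor $\log(d/\delta)$. For $n\le d$, there is no quantum advantage for the Euclidean norm under a trace bound, at constant confidence \cite{CHJ22}. Moments of order less than two are treated, up to logarithmic factors, in \cite{LLA26,Sen26}. Bounds in $\ell_p$ norms that are tight up to logarithms are known for the weaker phase oracle model \cite{CHJ22} and for pure state tomography \cite{ACGN23}.

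Several of our tools come from elsewhere. Proposition \ref{prop:phase} builds a \emph{transducer}, in the sense of Belovs, Jeffery and Yolcu \cite{BJY24}, from the two operators of \cite{KO23}. The idea of making a transducer exponentially accurate by a weighted average over running times is due to Chen, Gao, Wang and Zhou \cite{CGWZ26}, who used it for Hamiltonian simulation. The staged test in Proposition \ref{prop:screen} follows the biased coin algorithm of Grossman and Moshkovitz \cite{GM20}, and its effect on the position is bounded by the method of Combes and Thomas \cite{CT73}. The cosine window is standard in phase estimation \cite{BDM99}. Compactly supported noise has been used to avoid a union bound in differential privacy \cite{DK22}. In quantum metrology, lower bounds have been derived from limited bandwidth \cite{GDWB20}, and a Dirichlet problem, posed on a simplex of photon numbers, appears in the estimation of several phases \cite{GD22}.

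\section{Proofs}\label{sec:proofs}

We first prove the two theorems, and then the auxiliary statements used for Theorem \ref{thm:upper}.

\subsection{Proof of Theorem \ref{thm:upper}}

Let $\tau_B=\tr(B\varSigma_\star)=\E|X-\mu_\star|_B^2$. The calibration step is a combination of known subroutines, given in Section \ref{ssec:calibration}.

\begin{lem}[Calibration]\label{lem:calibration}
With $O(Mk)$ queries one can compute $x_0\in\R^d$, $T\ge0$ and $s\ge T/M$ such that, with probability at least $1-3e^{-k}$, the vector $Z=(X-x_0)\one_{\{|X-x_0|_B\le T\}}$ obeys
\[
|x_0+\E Z-\mu_\star|_B\lesssim\frac{\sqrt{\tau_B}}{M}\,,\qquad\E|Z|_B^2\le s^2\lesssim\tau_B\,.
\]
\end{lem}

Condition on an outcome for which these bounds hold. If $T=0$, then $Z=0$, and \eqref{eq:B} gives $\norm{x_0-\mu_\star}\lesssim\sqrt{\tau_B}/(LM)$, which is the bound \eqref{eq:final} below. Otherwise $W=Z/(24Ms)$ satisfies
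\begin{equation}\label{eq:W}
|W|_B\le1\,,\qquad\E|W|_B^2\le(24M)^{-2}\,.
\end{equation}
Define the set of good frequencies and the ideal displacement by
\[
\mathcal G=\Big\{w:\ M^2\big(1-\re\varphi(w)\big)\le\tfrac1{16}\Big\}\,,\qquad x_\star=LM^2\,\E W\,.
\]
The screening step confines the frequency to $\mathcal G$ and keeps the position bounded. It is analyzed in Section \ref{ssec:screen}.

\begin{prop}[Screening]\label{prop:screen}
There is a procedure that always stops within $O(Mk\log k)$ queries and has the following properties under \eqref{eq:W}. It makes $O(Mk)$ queries in expectation, and gives up with probability at most $3e^{-k}$. If it does not give up, it leaves a unit vector $\Psi$ in the tensor product of $L^2(\R^d)$ with an auxiliary space, such that
\[
\hn{\one_{\{w\notin\mathcal G\}}\hat\Psi}\le2e^{-k}\,,\qquad\hn{\one_{\{\norm{x}>C_1\}}\Psi}\le2e^{-k}\,,
\]
where $C_1$ is an absolute constant.
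\end{prop}

If the procedure gives up, the estimator returns $x_0$. The phase step uses the following proposition, proved in Section \ref{ssec:phase}.

\begin{prop}[Applying a mean as a phase]\label{prop:phase}
Let $Y$ be a given real function of $X$ and of a control value $w$, with $|Y|\le M$. There are a fixed unit vector $a$ and a unitary circuit $\mathcal V_w$, controlled by $w$ and making $O(LM)$ queries, such that
\[
\hn{\mathcal V_wa-e^{\imath LM\,\E Y}a}\lesssim e^{-L}
\]
for every $w$ at which $\E Y^2\le1$.
\end{prop}

We take $Y=M\sin\inp{w,W}$, so that $LM\,\E Y=LM^2\im\varphi(w)$. Since $\sin^2u\le2(1-\cos u)$, we have $\E Y^2\le1/8$ on $\mathcal G$. The last ingredient, proved in Section \ref{ssec:translation}, says that on $\mathcal G$ this phase acts as a translation by nearly $x_\star$.

\begin{prop}[The phase is nearly a translation]\label{prop:translation}
Under \eqref{eq:W}, there is a finite signed measure $\nu$ on $\R^d$ with
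\[
|\nu|\big(\{x:\norm{x-x_\star}>30\}\big)\le e^{-L}\,,
\]
whose transform $g(w)=\int e^{\imath\inp{w,x}}\nu(dx)$ satisfies $|g|\le1$ everywhere, and
\[
\big|g(w)-\exp\big(\imath LM^2\im\varphi(w)\big)\big|\le e^{-L}\qquad\text{for }w\in\mathcal G\,.
\]
\end{prop}

After the phase step the state is $\hat\Psi(w)\otimes\mathcal V_wa$. The quantity $\hn{\mathcal V_wa-g(w)a}$ is $O(e^{-L})$ on $\mathcal G$, and at most $2$ elsewhere. By Proposition \ref{prop:screen} and $L\ge k$, the state is within $O(e^{-k})$ of $g\hat\Psi\otimes a$. Let $\Psi_0=\one_{\{\norm{x}\le C_1\}}\Psi$. Because $|g|\le1$, the state is also within $O(e^{-k})$ of $g\hat\Psi_0\otimes a$, which is the Fourier transform of $(\nu*\Psi_0)\otimes a$.

Only the restriction of $\nu$ to $\{\norm{x-x_\star}>30\}$ contributes to $\nu*\Psi_0$ on the set $\{\norm{x-x_\star}>C_1+30\}$. By Young's inequality, this contribution has norm at most $e^{-L}$. Hence the measured position satisfies $\norm{x-x_\star}\le C_1+30$, except with probability $O(e^{-2k})$. Since $24sx_\star/(LM)=\E Z$, we conclude that
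\begin{equation}\label{eq:final}
\norm{\hat\mu-\mu_\star}\le\frac{24s}{LM}\norm{x-x_\star}+\frac{|x_0+\E Z-\mu_\star|_B}{L}\lesssim\frac{\sqrt{\tau_B}}{LM}\,.
\end{equation}
The total failure probability is $O(e^{-k})$. It is at most $\delta$ for $k=\lceil\ell\rceil+k_0$, where $k_0$ is a large absolute constant.

It remains to count queries. The estimator never makes more than $O(Mk\log k+LM)$ of them. In expectation, screening costs $O(Mk)$ when calibration succeeds, and a failed calibration contributes $O(e^{-k}Mk\log k)$. The expected total is thus $O(LM)$. We take $L=k$ for the first claim of the theorem, and $L=\lceil k\log_2k\rceil$ for the second. In both cases we take $M=\lfloor n/(C_2L)\rfloor$ with a large absolute constant $C_2$. For $C$ large enough, we have $M\ge1$ and $LM\asymp n$, and the budget is respected. The bound \eqref{eq:main} now follows from \eqref{eq:final}, because $\tau_B=\tr(A_\psi\varSigma_\star)+L^2\tr(D\varSigma_\star)$.\qed

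\subsection{Proof of Theorem \ref{thm:lower}}

Replacing $X$ by $S^{-1/2}X$, and the norm by $\norm{S^{1/2}\,\cdot\,}$, we may assume that $S=I$. Write $\lambda=\lambda(I)$ and $\sigma=\sigma(I)$. By \eqref{eq:wirtinger}, we have $\sigma\le\frac2\pi\sqrt\lambda$.

We may assume that $\epsilon>0$ and, after doubling $\epsilon$, that the output lies in a countable set. Abort the algorithm if it attempts more than $6n$ queries. By Markov's inequality, it still returns a correct answer with probability at least $1/2$. It returns an incorrect one with probability at most $\delta$. Deferring all measurements, we obtain a unitary circuit with $N\lesssim n$ queries, followed by a projective measurement. Let $\Pi_b$ be the projection for the output $b$.

\paragraph{The inputs.}
Let $\Omega=\{1,\dots,d\}\times\{+,-\}$, and let $X(j,\pm)$ be $\pm\sqrt d/2$ times the $j$th standard basis vector. Let $\ve\in\C^\Omega$ be the uniform unit vector and $f_j=(\ket{j,+}-\ket{j,-})/\sqrt2$. Fix a unitary $U_0$ with $U_0\ket0=\ve$. For $y\in\R^d$ put
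\[
H_y=\sum_jy_j\big(f_j\ve^\T-\ve f_j^\T\big)\,,\qquad U_y=\exp(H_y)U_0\,.
\]
With $r=|y|$, the amplitudes of $U_y\ket0$ are $(2d)^{-1/2}\big(\cos r\pm\sqrt d\,y_j\sin(r)/r\big)$. On the cube $Q=\{y:\norm{y}_\infty\le1/(2\sqrt d)\}$ we have $r\le1/2$, so the amplitudes are positive and $U_y$ is a valid input. Its second moment matrix is diagonal with entries at most $5/16$, and its mean is
\[
m(y)=\frac{\sin2r}{2r}\,y\,.
\]
The oracle $O_X$ does not depend on $y$.

\paragraph{The final state has limited bandwidth.}
Let $\Theta(y)$ be the final state of the circuit run with $U_y$. It is a unit vector for every $y\in\R^d$. For real $y$ and $y'$, the matrix $H_y$ is skew-Hermitian, and $\imath H_{y'}$ is Hermitian with norm $|y'|$. Hence $\opn{\exp(\pm H_{y+\imath y'})}\le e^{|y'|}$, and $\Theta$ extends to an entire function with $\hn{\Theta(y+\imath y')}\le e^{N|y'|}$. By the Paley--Wiener--Schwartz theorem, the spectrum of each coordinate of $\Theta$ lies in the Euclidean ball of radius $N$.

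Let $\psi_0$ be the function \eqref{eq:box} for the cube $Q$, so that $\hn{\nabla\psi_0}=\pi d$, and put $\Xi=\psi_0\Theta$. For $t\ge0$, split $\psi_0$ into its parts with frequencies $|w|\le t$ and $|w|>t$. Multiplication by $\Theta$ is an isometry, and it maps the first part to a function with spectrum in $\{|w|\le t+N\}$. Therefore
\[
\hn{\one_{\{|w|>t+N\}}\hat\Xi}\le\hn{\one_{\{|w|>t\}}\hat\psi_0}\,.
\]
In other words, $|w|$ in the state $\Xi$ is stochastically dominated by $N+|w|$ in the state $\psi_0$. Comparing second moments gives $\hn{\nabla\Xi}\le N+\pi d$.

We now pass from $y$ to the mean. The map $m$ is a diffeomorphism on a neighborhood of $\{r\le1/2\}$. The singular values of its derivative are $\cos2r$ and $\sin(2r)/(2r)$, and both exceed $1/2$. Its Jacobian $\Delta=\cos(2r)\,(\sin(2r)/(2r))^{d-1}$ satisfies $|\nabla\log\Delta|\le4d$ for $r\le1/2$. Define $\Xi'(m(y))=\Delta(y)^{-1/2}\Xi(y)$ on $m(Q)$, and $\Xi'=0$ elsewhere. This is a Lipschitz function with
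\begin{equation}\label{eq:energy}
\hn{\Xi'}=1\,,\qquad\hn{\nabla\Xi'}\le2(N+\pi d+2d)\lesssim n\,.
\end{equation}

\paragraph{The eigenvalue term.}
Let $\chi(x)=\min\{1,(5-\norm{x}/\epsilon)_+/4\}$. This function equals $1$ on $\epsilon K$, vanishes outside $5\epsilon K$, and has $|\nabla\chi|\le\sigma/(4\epsilon)$. For each output $b$, put $\Xi_b(\mu)=\chi(\mu-b)\Pi_b\Xi'(\mu)$. On every input in $Q$, the output is within $\epsilon$ of the mean with probability at least $1/2$. Consequently,
\[
\sum_b\hn{\Xi_b}^2\ge\frac12\,,\qquad
\Big(\sum_b\hn{\nabla\Xi_b}^2\Big)^{1/2}\le\hn{\nabla\Xi'}+\frac{\sigma}{4\sqrt2\,\epsilon}\,,
\]
where the second bound uses that $\nabla\chi=0$ almost everywhere on $\epsilon K$. Each $\Xi_b$ vanishes outside $b+5\epsilon K$. The definition of $\lambda$, applied to the real and imaginary parts of its coordinates, gives $\hn{\nabla\Xi_b}^2\ge\lambda(5\epsilon)^{-2}\hn{\Xi_b}^2$. Together with \eqref{eq:energy} and $\sigma\le\frac2\pi\sqrt\lambda$, this yields
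\[
\Big(\frac15-\frac1{2\pi}\Big)\frac{\sqrt\lambda}{\sqrt2\,\epsilon}\lesssim n\,,
\]
so $\epsilon\gtrsim\sqrt\lambda/n$.

\paragraph{The confidence term.}
For a strict budget, this term follows from the univariate bound of \cite{Ham21}. The following argument also covers expected cost. Choose $u$ with $|u|=1$ and $\norm{u}=\sigma$. Use the one-dimensional version of $U_y$, with $X=\pm u/2$. The mean is then $m(y)=u\sin(2y)/2$ for $|y|\le1/2$. Let $h=4\epsilon/\sigma$. If $h>1/4$, the claim follows from $n\ge\log(1/\delta)$, so assume that $h\le1/4$.

Let $p(y)$ be the probability that the circuit returns a point within $\epsilon$ of $m(2h)$. Then $p(2h)\ge1/2$. For $y\in[0,h]$ we have $\norm{m(y)-m(2h)}>\sigma h/2=2\epsilon$, and so $p(y)\le\delta$. Moreover, $p$ is a trigonometric polynomial of degree at most $2N$ with values in $[0,1]$. By Bernstein's inequality, its $i$th derivative is bounded by $(2N)^i$.

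Interpolate $p$ at $j+1$ equally spaced nodes spanning $[0,h]$ (one node if $j=0$). The absolute values of the Lagrange basis polynomials at $2h$ sum to at most $(4j)^j/j!\le(4e)^j$. The remainder formula gives
\[
\frac12\le(4e)^j\delta+\frac{(4Nh)^{j+1}}{(j+1)!}\le(4e)^j\delta+\Big(\frac{4eNh}{j+1}\Big)^{j+1}\,.
\]
Take the largest $j\ge0$ with $(4e)^j\delta\le1/3$. Then $4eNh\ge(j+1)/6\gtrsim\log(1/\delta)$, which means that $\epsilon\gtrsim\sigma\log(1/\delta)/n$.\qed

\subsection{Proof of Proposition \ref{prop:screen}}\label{ssec:screen}

\paragraph{The test.}
Let $\eta$ be independent of $\omega$ and take the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Define
\[
\ve_w=\sum_{\omega,\eta}\sqrt{\P(\omega,\eta)}\,e^{\imath\eta\inp{w,W(\omega)}}\ket{\omega,\eta}\,.
\]
Then $\inp{\ve_0,\ve_w}=(1+\re\varphi(w))/2=\cos\theta(w)$ for some $\theta(w)\in[0,\pi/2]$. Since $1-\re\varphi=4\sin^2(\theta/2)$, we have
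\begin{equation}\label{eq:theta}
1-\re\varphi(w)\le\theta(w)^2\le2\big(1-\re\varphi(w)\big)\le\E\inp{w,W}^2\,.
\end{equation}
The reflections about $\ve_0$ and $\ve_w$ cost $O(1)$ queries each. On the span of these two vectors, their product has eigenvalues $e^{\pm2\imath\theta(w)}$. We use the standard guarantee for phase estimation followed by a median (see \cite{BHMT02}): for $\gamma\le1$ and $b\ge1$, it returns $\theta(w)$ to within $\gamma$, except with probability $e^{-b}$, using $O(b/\gamma)$ controlled reflections.

Let $J=\lceil\log_2k\rceil$ and $t_0=1/(8M)$. For $1\le j\le J$, put
\[
\gamma_j=\frac{1}{64M}\Big(\frac1J+2^{(j-J)/2}\Big)\,,\qquad t_j=t_{j-1}+\gamma_j\,.
\]
Then $t_J\le1/(4M)$, so by \eqref{eq:theta}, $\theta(w)\le t_J$ implies $w\in\mathcal G$.

A \emph{candidate} is a fresh register in the state $\hat\psi$. It goes through stages $j=1,\dots,J$. Stage $j$ estimates $\theta(w)$ to within $\gamma_j/2$ with error probability $\exp(-2^{j+1})$, using fresh auxiliary registers. It measures only whether the estimate exceeds $t_{j-1}+\gamma_j/2$, and rejects the candidate if it does. The cost of stage $j$ is $O(M\min\{J2^j,2^{(j+J)/2}\})$. Thus all stages together cost $O(Mk)$, and a rejection at stage $j$ costs $O(MJ2^j)$ in total.

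We try candidates until one passes every stage. A counter $R$ starts at zero and increases by $2^j$ at each rejection at stage $j$. We give up when $R>2k$. The procedure therefore stops within $O(Mk\log k)$ queries.

\paragraph{Rejections.}
All the tests are controlled by $w$, so their outcomes are distributed as if $w$ had been drawn from $|\hat\psi|^2$. By \eqref{eq:theta}, \eqref{eq:W} and $A_\psi\preceq B$,
\[
\int\theta(w)^2|\hat\psi(w)|^2\,dw\le\E\,W^\T A_\psi W\le(24M)^{-2}\,.
\]
Hence $\theta(w)>t_0$ with probability at most $1/9$, and a rejection at stage $1$ has probability at most $1/9+e^{-4}\le e^{-2}$. Consider a rejection at stage $j\ge2$, for fixed $w$. If $\theta(w)\le t_{j-1}$, it requires an error at stage $j$. If $\theta(w)>t_{j-1}$, it requires an error at stage $j-1$. For every $j\ge1$, then, a candidate is rejected at stage $j$ with probability at most $\exp(-2^j)$.

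It follows that a candidate is accepted with probability at least $1/2$. Candidates are independent, so if we never gave up, the final value of $R$ would satisfy
\[
\E e^{R/2}\le\sum_{i\ge0}\Big(\sum_{j\ge1}\exp(-2^{j-1})\Big)^i\le3\,.
\]
Thus we give up with probability at most $3e^{-k}$, and the rejected candidates cost $O(MJ)$ queries in expectation.

\paragraph{The accepted state.}
Let $\Psi'$ be the unnormalized state of a candidate and its auxiliary registers after it passes every stage. Then $\hn{\Psi'}^2\ge1/2$ and $\Psi=\Psi'/\hn{\Psi'}$. A frequency outside $\mathcal G$ passes stage $J$ with probability at most $\exp(-2^{J+1})\le e^{-2k}$. This proves the first bound of the proposition.

For the second bound, note that the tests act on the candidate only through the reflection about $\ve_w$. In the position representation this reflection is $2\mathcal I\mathcal I^*-I$, where $\mathcal I$ is the isometry
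\[
\mathcal If=\sum_{\omega,\eta}\sqrt{\P(\omega,\eta)}\;f\big(\cdot-\eta W(\omega)\big)\otimes\ket{\omega,\eta}\,.
\]
Let $\rho$ be a bounded function on $\R^d$ that is $1$-Lipschitz with respect to $|\cdot|_B$. By \eqref{eq:W},
\[
\opn{e^{\pm\rho}\,\mathcal I\,e^{\mp\rho}-\mathcal I}^2\le\E\big(e^{|W|_B}-1\big)^2\le4\,\E|W|_B^2\le M^{-2}\,.
\]
Since $e^\rho\mathcal I\mathcal I^*e^{-\rho}=(e^\rho\mathcal Ie^{-\rho})(e^{-\rho}\mathcal Ie^{\rho})^*$, the reflection conjugated by $e^\rho$ has norm at most $1+6/M$, and so does its controlled version. All other gates and projections commute with $e^\rho$. The candidate undergoes $O(Mk)$ reflections, so
\[
\hn{e^\rho\Psi'}\le e^{C_3k}\hn{e^\rho\psi}
\]
for an absolute constant $C_3$. Let $\rho(x)$ be the minimum of $(C_3+1)k$ and the $|\cdot|_B$-distance from $x$ to $K$. Then $e^\rho\psi=\psi$. If $\norm{x}>C_3+2$, then $\rho(x)=(C_3+1)k$, by \eqref{eq:B} and $L\ge k$. The second bound follows with $C_1=C_3+2$.\qed

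\subsection{Proof of Proposition \ref{prop:phase}}\label{ssec:phase}

\paragraph{One step of the circuit.}
Let $\mathcal H=\C^\Omega$ and $\ve=U\ket0$. Let $G$ be the diagonal unitary on $\mathcal H$ with entries $(1+\imath Y)/(1-\imath Y)$. Choose an integer $N$ so large that $t=LM/(2N)$ satisfies $t\le1/4$ and $LMt^2\le e^{-2L}$. Put $r=(1-t)/(1+t)$ and $r'=\sqrt{1-r^2}$.

Define a unitary $V$ on $\C\oplus\mathcal H^{\oplus N}$ as follows. First apply $G$ in every copy of $\mathcal H$. Next, in every copy, negate the component orthogonal to $\ve$. Finally, for $i=1,\dots,N$ in turn, apply the matrix
\[
\begin{pmatrix}r&r'\\ r'&-r\end{pmatrix}
\]
to the pair formed by the scalar coordinate and the $\ve$-component of copy $i$.

Because $\mathcal H^{\oplus N}=\C^N\otimes\mathcal H$, one query acts on all copies at once. The first operation takes two queries to $O_X$. The other two become independent of the input after conjugation by $U$. Hence $V$ costs four queries, whatever the value of $N$.

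\paragraph{The generating function.}
Let $\xi_{-1}=0$ and $(u_j,\xi_j)=V(1,\xi_{j-1})$ for $j\ge0$. Since $|u_j|^2+\hn{\xi_j}^2\le j+1$, the series $u(z)=\sum_ju_jz^j$ and $\xi(z)=\sum_j\xi_jz^j$ converge for $|z|<1$. They satisfy
\[
\big(u(z),\xi(z)\big)=V\big((1-z)^{-1},\,z\xi(z)\big)\,.
\]
Let $f$ be the component of $\xi(z)$ in copy $i$. The components of $f$ and $zGf$ orthogonal to $\ve$ are opposite, so $(I+zG)f=2\beta\ve$ for some scalar $\beta$. The $\ve$-components of $f$ and $zGf$ are then $\beta(1+\zeta)$ and $\beta(1-\zeta)$, where
\[
\zeta=\zeta(z)=\inp{\ve,(I-zG)(I+zG)^{-1}\ve}\,.
\]
Let $c_{i-1}$ and $c_i$ be the scalar coordinate before and after the $i$th matrix is applied. That matrix maps $(c_{i-1},\beta(1-\zeta))$ to $(c_i,\beta(1+\zeta))$. Solving these two equations gives
\[
r'c_{i-1}=\beta(1+r)(1+t\zeta)\,,\qquad r'c_i=\beta(1+r)(1-t\zeta)\,.
\]
For $|z|<1$ we have $\re\zeta>0$, and therefore
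\[
u(z)=\frac{F(z)}{1-z}\,,\qquad F(z)=\Big(\frac{1-t\zeta(z)}{1+t\zeta(z)}\Big)^N\,.
\]
The rational function $F$ is bounded by $1$ on the open unit disk, and so has no pole on the closed disk.

Now assume that $\E Y^2\le1$. With $v=(1-z)/(1+z)$, a direct computation gives
\[
\zeta(z)=\E\,\frac{v-\imath Y}{1-\imath vY}=-\imath\,\E Y+v\,\E\,\frac{1+Y^2}{1-\imath vY}\,.
\]
In particular, $F(1)=\exp(2\imath N\arctan(t\,\E Y))$, so
\begin{equation}\label{eq:F1}
\big|F(1)-e^{\imath LM\,\E Y}\big|\le\tfrac23Nt^3\le e^{-2L}\,.
\end{equation}
Let $\varrho=1/(2M)$. For $|z-1|\le\varrho$ we have $|v|\le1/(3M)$ and $|1-\imath vY|\ge2/3$. Thus $|\zeta+\imath\,\E Y|\le1/M$ and $|1+t\zeta|\ge1/2$, and
\[
\Big|\frac{1-t\zeta}{1+t\zeta}\Big|^2=1-\frac{4t\re\zeta}{|1+t\zeta|^2}\le1+\frac{16t}{M}\,.
\]
Consequently $F$ has no pole in this second disk, and $|F|\le e^{8Nt/M}=e^{4L}$ there.

\paragraph{Averaging over time.}
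Let $q=216LM$. Let $R=R_0+R_1+\dots+R_{6L}$ be a sum of independent variables, with $R_0$ uniform on $\{0,\dots,q/2-1\}$ and the others uniform on $\{0,\dots,18M-1\}$. Then $R<q$, and $p_j=\P(R=j)\le2/q$ for all $j$.

Let $\Gamma$ be the boundary of the union of the disks $|z|\le1$ and $|z-1|\le\varrho$. Taking residues at $0$ and $1$ gives
\[
\sum_jp_ju_j-F(1)=\frac1{2\pi\imath}\oint_\Gamma\frac{F(z)}{1-z}\,\E z^{-R-1}\,dz\,.
\]
On $\Gamma$ we have $1\le|z|\le3/2$ and $|z-1|\ge\varrho$. Hence $|\E z^{-R_0-1}|\le1$ and
\[
|\E z^{-R_1}|\le\frac{2|z|}{18M|z-1|}\le\frac{\varrho}{3|z-1|}\,.
\]
The integrand is therefore at most $e^{4L}3^{-6L}\varrho|z-1|^{-2}$ in modulus. As $\oint_\Gamma\varrho|z-1|^{-2}|dz|\lesssim1$, we deduce from \eqref{eq:F1} that
\begin{equation}\label{eq:average}
\Big|\sum_jp_ju_j-e^{\imath LM\,\E Y}\Big|\lesssim e^{-2L}\,.
\end{equation}

\paragraph{The circuit.}
Work in $\C^q\oplus\mathcal H^{\oplus N}\oplus\C$, and start from $a=q^{-1/2}(1,\dots,1)\oplus0\oplus0$. For $j=0,\dots,q-1$, apply $V$ to the $j$th coordinate of $\C^q$ together with $\mathcal H^{\oplus N}$. At the end, that coordinate holds $u_j/\sqrt q$.

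The vector $\frac12\sqrt q\,(p_j)_j$ has norm less than $1$, so the spare coordinate completes it to a unit vector $b$. Finish with a fixed unitary that maps $b$ to $a$, and call the resulting circuit $\mathcal U$. Then $\alpha=\inp{a,\mathcal Ua}=\frac12\sum_jp_ju_j$.

We apply one round of oblivious amplitude amplification \cite{BCCKS15}. With $\mathcal R=I-2aa^*$, let $\mathcal V_w=-\mathcal U\mathcal R\,\mathcal U^*\mathcal R\,\mathcal U$. This circuit makes $12q$ queries, and expanding the product gives $\inp{a,\mathcal V_wa}=3\alpha-4|\alpha|^2\alpha$. By \eqref{eq:average}, this number is within $O(e^{-2L})$ of $e^{\imath LM\,\E Y}$. Since $\mathcal V_wa$ is a unit vector, it follows that $\hn{\mathcal V_wa-e^{\imath LM\,\E Y}a}^2\lesssim e^{-2L}$.\qed

\subsection{Proof of Proposition \ref{prop:translation}}\label{ssec:translation}

Let $S_1$ be the sum of a Poisson number, with mean $M^2$, of independent copies of $W$. Let $S_2$ be the same kind of sum with an independent random sign on each term. Their characteristic functions are
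\[
\Phi=\exp\big(M^2(\varphi-1)\big)\qquad\text{and}\qquad\exp\big(M^2(\re\varphi-1)\big)=|\Phi|\,.
\]
The phase that we want to approximate equals $(\Phi/|\Phi|)^L$. We cancel the denominator using the binomial tail
\[
h(\xi)=\sum_{j=L}^{2L}\binom{2L}{j}\xi^j(1-\xi)^{2L-j}=\xi^L\sum_{j=0}^Lc_j\xi^j\,,\qquad\sum_j|c_j|\le9^L\,.
\]
For $\xi\in[0,1]$ we have $0\le h(\xi)\le1$, and a union bound gives $1-h(\xi)\le4^L(1-\xi)^L$. Define
\[
g=h(|\Phi|)\Big(\frac{\Phi}{|\Phi|}\Big)^L=\sum_{j=0}^Lc_j\,\Phi^L|\Phi|^j\,.
\]
Then $|g|\le1$. On $\mathcal G$ we have $1-|\Phi|\le1/16$, so $g$ is within $4^{-L}$ of the phase. Furthermore, $g$ is the transform of $\nu=\sum_jc_j\nu_j$, where $\nu_j$ is the law of the sum of $L$ copies of $S_1$ and $j$ copies of $S_2$, all independent. Each $\nu_j$ has mean $x_\star$.

To bound the tails, we show that
\begin{equation}\label{eq:mgf}
\E\exp\big(|S_i-\E S_i|_B\big)\le e^{13}\,,\qquad i=1,2\,.
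\end{equation}
For $\gamma\in\R^d$, we have $\E e^{\inp{\gamma,S_1-\E S_1}}=e^{\Upsilon(\gamma)}$, where
\[
\Upsilon(\gamma)=M^2\,\E\big(e^{\inp{\gamma,W}}-1-\inp{\gamma,W}\big)\ge0\,.
\]
Let $\gamma$ be a centered Gaussian vector with covariance $B$. By \eqref{eq:W},
\[
\E_\gamma\Upsilon(\gamma)=M^2\,\E\big(e^{|W|_B^2/2}-1\big)\le M^2\,\E|W|_B^2\le1\,,
\]
so $\Upsilon(\gamma)>10$ with probability at most $0.1$. For fixed $x$, the event $\inp{\gamma,x}\ge|x|_B$ has probability at least $0.15$. Therefore
\[
e^{|x|_B}\le20\,\E_\gamma\big(e^{\inp{\gamma,x}}\one_{\{\Upsilon(\gamma)\le10\}}\big)\,.
\]
Substituting $x=S_1-\E S_1$ and taking expectations gives the bound $20e^{10}\le e^{13}$. The same argument applies to $S_2$, because a random sign preserves \eqref{eq:W}.

By \eqref{eq:mgf}, the triangle inequality and Markov's inequality, each $\nu_j$ gives mass at most $e^{26L-30L}$ to $\{|x-x_\star|_B>30L\}$. By \eqref{eq:B}, this set contains $\{\norm{x-x_\star}>30\}$. Its mass under $|\nu|$ is thus at most $9^Le^{-4L}\le e^{-L}$.\qed

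\subsection{Proof of Lemma \ref{lem:calibration}}\label{ssec:calibration}

We use two results of Hamoudi \cite[Theorem 3.4 and Proposition 4.1]{Ham21}. Let $V\ge0$ be a given function of $X$, and let $Q(p)=\sup\{x:\P(V\ge x)\ge p\}$. Each of the following tasks can be carried out with failure probability at most $e^{-k}$.
\begin{enumerate}
\item[(i)] For $p\in(0,1)$, find $T$ with $Q(p)\le T\le Q(cp)$, using $O(k/\sqrt p)$ queries. Here $c>0$ is an absolute constant.
\item[(ii)] For $T>0$ and $v=\E(V^2\one_{\{V\le T\}})$, find $\hat v$ with $|\hat v-v|\le T\sqrt v/M+T^2/M^2$, using $O(Mk)$ queries.
\end{enumerate}

To choose the center, draw $8k$ samples of $X$. As in \cite{HS16}, let $x_0$ be the sample around which the smallest $|\cdot|_B$-ball contains more than half of the samples. By the inequalities of Markov and Hoeffding, with probability at least $1-e^{-k}$, more than half of the samples are within $2\sqrt{\tau_B}$ of $\mu_\star$. In that case the ball around $x_0$ has radius at most $4\sqrt{\tau_B}$, and it contains one of these samples. Hence $|x_0-\mu_\star|_B\le6\sqrt{\tau_B}$, and $V=|X-x_0|_B$ has $\E V^2\le37\tau_B$.

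Apply (i) with $p=1/(2M^2)$. On success, $\P(V>T)\le p$ and $\P(V\ge T)\ge cp$. The first inequality gives
\[
|x_0+\E Z-\mu_\star|_B\le\E\big(V\one_{\{V>T\}}\big)\le\sqrt{p\,\E V^2}\lesssim\frac{\sqrt{\tau_B}}{M}\,,
\]
and the second gives $T^2\le\E V^2/(cp)\lesssim M^2\tau_B$.

If $T=0$, put $s=0$. Otherwise apply (ii), and put $s^2=2|\hat v|+3T^2/M^2$, so that $s\ge T/M$ in every case. On success, $|\hat v-v|\le v/2+3T^2/(2M^2)$, and hence
\[
\E|Z|_B^2=v\le s^2\le3v+\frac{6T^2}{M^2}\lesssim\tau_B\,.
\]
The three steps use $O(Mk)$ queries in total, and each fails with probability at most $e^{-k}$.\qed

\end{document}
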